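# NONEXISTENCE OF DECOUPLING FIELDS FOR MASTER EQUATIONS OF NON-POTENTIAL MEAN FIELD GAMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the master equation of a mean field game has a global solution when no monotonicity is assumed. We only require the solution to select one equilibrium from each initial state, consistently in time, and we impose no regularity. Such a decoupling field exists for every potential game. For games on the torus with quadratic control cost and smooth terminal coupling, we prove a converse. Every non-potential cost can be modified by a uniformly small potential cost so that no decoupling field exists, and the failure persists under small smooth changes of the terminal cost. This holds in every dimension, with or without idiosyncratic noise. An explicit example in the plane shows that allowing randomized equilibria does not restore existence in general.

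## 1 INTRODUCTION

The master equation, introduced by P.-L. Lions [17], gives the value of a mean field game as a function $U(t,x,m)$ of time, the position of a player and the distribution of the population. Its characteristics are the equilibria of J.-M. Lasry and P.-L. Lions [15]. It is solvable on short horizons; see W. Gangbo and A. Święch [8] and the book of R. Carmona and F. Delarue [4]. On arbitrary horizons, classical solutions were obtained under various monotonicity conditions by P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions [3], by W. Gangbo, A. R. Mészáros, C. Mou and J. Zhang [7], and by C. Mou and J. Zhang [18]. In all these cases the equilibrium is unique.

When there are several equilibria, a solution has to choose among them. The choice made at a state $(t,m)$ must agree with the choices made at the states that the population visits afterwards. We call a function $U$ with this property a *decoupling field*. Two structures are known to provide consistent choices. In potential games one takes minimizers of a mean field type control problem; see A. Briani and P. Cardaliaguet [2] and A. Cecchin and F. Delarue [5]. In order preserving games one takes extremal equilibria; see J. Dianetti, G. Ferrari, M. Fischer and M. Nendel [6] and C. Mou and J. Zhang [19].

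Much less is known for general games. M. Iseri and J. Zhang [11] replace the value by the set of all equilibrium values, for which they prove a dynamic programming principle. P. J. Graber and A. R. Mészáros [9] show, for games coupled only at the terminal time, that entropy solutions may fail to select an equilibrium. This excludes one selection rule. To our knowledge, it has remained open whether some other rule, however irregular, always yields a decoupling field.

We answer this question in the negative, and we show that the failure is widespread. For games on the torus with quadratic control cost and terminal cost $G$, Theorem 5.1 states that $G+G'$ has a decoupling field for every potential cost $G'$ if and only if $G$ is itself potential. The obstruction is a pair of initial distributions, each with exactly one equilibrium, whose equilibria reach the same distribution at the same time and then separate. The idea that two histories may force incompatible continuations at one state is familiar in discrete time economic models; see C. Harris, P. Reny and A. Robson [10] and F. Kubler and H. Polemarchakis [13]. Our contribution is to produce this configuration, in a stable way, from an arbitrary non-potential cost.

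The construction has three parts. First, on a short horizon, we write the equilibrium condition as one equation in a Hilbert space of random variables. Here we use the lifting of [17], in the form of a convex control problem as in A. Bensoussan, P. J. Graber and S. C. P. Yam [1]. Non-potentiality then appears as the asymmetry of a $2\times2$ response matrix. Second, we use this asymmetry to design a potential cost which creates several equilibria on one horizon, while keeping uniqueness on a *longer* horizon. Third, we make two equilibria meet exactly. With noise, this requires a density from which two different Fokker–Planck equations can both be solved backward in time.

Section 2 fixes the definitions and treats potential games. Section 3 studies the response matrix, and Section 4 supplies the other two ingredients. The main theorem is proved in Section 5, and Section 6 deals with randomized equilibria. The supporting proofs are collected in the Appendices.

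## 2 FORMALISM

### 2.1 MEASURES AND COSTS

Fix $d\ge1$, $\sigma\ge0$ and $T>0$. Let $\mathbb T^d=\mathbb R^d/(2\pi\mathbb Z)^d$, and let $\mathcal P$ be the space of probability measures on $\mathbb T^d$ with the Wasserstein distance $W_1$. We identify functions on $\mathbb T^d$ with periodic functions, and densities with measures. We write $\langle f,m\rangle=\int f\,dm$.

The functional derivative of $\Psi:\mathcal P\to\mathbb R$ is defined by
$$\lim_{\theta\downarrow0}\frac{\Psi(m+\theta(m'-m))-\Psi(m)}{\theta}=\Big\langle\frac{d\Psi}{dm}(m),m'-m\Big\rangle,\qquad\Big\langle\frac{d\Psi}{dm}(m),m\Big\rangle=0.$$
Let $\mathcal S$ be the space of costs $G:\mathbb T^d\times\mathcal P\to\mathbb R$ such that $G(x,m)$ and $\frac{dG}{dm}(x,m)(y)$ have derivatives of all orders in $(x,y)$, continuous in $(x,m,y)$. We put $r=d+2$ and
$$\|G\|=\sup_{m\in\mathcal P}\Big(\|G(\cdot,m)\|_{C^r}+\Big\|\frac{dG}{dm}(\cdot,m)(\cdot)\Big\|_{C^r}\Big).$$

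We call $G$ *potential* if there is a continuous $\Psi$ such that $G(x,m)-\frac{d\Psi}{dm}(m)(x)$ does not depend on $x$. Potential costs form a linear subspace of $\mathcal S$.

Let $N_G(x,m,y)$ be the matrix with entries $\partial_{x_i}\partial_{y_j}\frac{dG}{dm}(x,m)(y)$. For smooth $f_1,f_2$, set
$$\omega(m;f_1,f_2)=\iint\big[Df_1(x)\cdot N_G(x,m,y)Df_2(y)-Df_2(x)\cdot N_G(x,m,y)Df_1(y)\big]\,dm(x)\,dm(y).\tag{2.1}$$

**Lemma 2.1.** *If $G\in\mathcal S$ is not potential, there are real trigonometric polynomials $f_1,f_2,m_*$ such that $m_*$ is a strictly positive probability density and $\omega(m_*;f_1,f_2)\neq0$.*

See Appendix A for the proof.

### 2.2 EQUILIBRIA AND DECOUPLING FIELDS

A *control from $(t,m)$* consists of a filtered probability space, a Wiener process $w$, and a square integrable progressive process $\alpha$, with state
$$dX_s=\alpha_s\,ds+\sigma\,dw_s,\qquad X_t\sim m.$$
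Given a terminal function $h$, its cost is $\mathbb E\big[\frac12\int_t^T|\alpha_s|^2ds+h(X_T)\big]$. We denote by $u^h_s$ the value function when the *remaining* time is $s$. With $P_s=e^{s\sigma^2\Delta/2}$, it is given by
$$u^h_s=-\sigma^2\log P_se^{-h/\sigma^2}\quad(\sigma>0),\qquad u^h_s(x)=\min_{y\in\mathbb R^d}\Big\{h(y)+\frac{|x-y|^2}{2s}\Big\}\quad(\sigma=0).\tag{2.2}$$

An *equilibrium for $G$ from $(t,m)$* is a flow $(m_s)_{t\le s\le T}$ formed by the laws of $X_s$ under a control from $(t,m)$ that is optimal for $h=G(\cdot,m_T)$. Its value function is $u(s,\cdot)=u^h_{T-s}$. The master equation is
$$\begin{aligned}&-\partial_tU-\frac{\sigma^2}2\Delta_xU+\frac12|D_xU|^2-\frac{\sigma^2}2\int\Delta_y\frac{dU}{dm}(t,x,m)(y)\,dm(y)\\&\qquad+\int D_y\frac{dU}{dm}(t,x,m)(y)\cdot D_xU(t,y,m)\,dm(y)=0,\qquad U(T,\cdot,\cdot)=G.\end{aligned}\tag{2.3}$$

**Definition 2.2.** A function $U:[0,T]\times\mathbb T^d\times\mathcal P\to\mathbb R$ is a *decoupling field* for $G$ if, from every $(t,m)$, there is an equilibrium whose value function satisfies $u(s,\cdot)=U(s,\cdot,m_s)$ for all $s\in[t,T]$.

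This is equation (2.3) integrated along its characteristics. Classical solutions have this property [3, 4]. We do not even ask that $U$ be measurable.

**Definition 2.3.** The cost $G$ has a *forced crossing* if there are times $0\le t_0<t_1<T$ and measures $\nu^+,\nu^-$ with the following properties. From each $(t_0,\nu^\pm)$ there is exactly one equilibrium, and these two equilibria satisfy
$$m^+_{t_1}=m^-_{t_1},\qquad Du^+(t_1,\cdot)\neq Du^-(t_1,\cdot).$$

A cost with a forced crossing has no decoupling field, because $U(t_1,\cdot,m^\pm_{t_1})$ would have to equal both $u^+(t_1,\cdot)$ and $u^-(t_1,\cdot)$. In the other direction we have the following essentially known fact.

**Proposition 2.4.** *Every potential $G\in\mathcal S$ has a decoupling field.*

The proof, in Appendix A, combines the variational principle of [15, 2] with the successive minimization used by N. V. Krylov [12] for Markov selections.

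### 2.3 HILBERT SPACE

Fix a probability space carrying a Wiener process $w$ and an independent uniform random variable, which generates $\mathcal F_0$. Let $\mathcal F_s$ be generated by $\mathcal F_0$ and $(w_\theta)_{\theta\le s}$. Let $\mathcal H=L^2(\Omega;\mathbb R^d)$, with inner product $(\cdot,\cdot)$. We write $\mathcal L_Y\in\mathcal P$ for the law of $Y$ modulo $2\pi$.

For $G\in\mathcal S$, define $A_G(Y)=D_xG(Y,\mathcal L_Y)$. This map is Lipschitz in $L^1$ and in $L^2$, with constant at most $C_d\|G\|$. Its Gâteaux derivative is
$$B_G(Y)V=D^2_xG(Y,\mathcal L_Y)V+\tilde{\mathbb E}\big[N_G(Y,\mathcal L_Y,\tilde Y)\tilde V\big],\tag{2.4}$$
where $(\tilde Y,\tilde V)$ is an independent copy of $(Y,V)$. The operator norm of $B_G(Y)$ is at most $C_d\|G\|$. By dominated convergence, $Y\mapsto B_G(Y)V$ is continuous in $\mathcal H$ for each fixed $V$.

We shall also use the operator
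$$K_sV=\int_0^s\mathbb E[V\mid\mathcal F_\theta]\,d\theta.$$
It is self-adjoint on $\mathcal H$, and its norm is at most $s$ on every $L^p$.

## 3 THE GAME ON A SHORT HORIZON

In Sections 3 and 4 we fix a non-potential $G\in\mathcal S$, together with $f=(f_1,f_2)$ and $m_*$ from Lemma 2.1. We set
$$\omega_*=\omega(m_*;f_1,f_2),\qquad z_*=\langle f,m_*\rangle,\qquad M_{ij}=\int Df_i\cdot Df_j\,dm_*.$$
Since $\omega_*\ne0$, the functions $1,f_1,f_2$ are linearly independent, and $M$ is positive definite. All the terminal functions that we meet belong to
$$\mathcal B=\big\{h:\ \|h\|_{C^r}\le\|G\|+1+\|f_1\|_{C^r}+\|f_2\|_{C^r}\big\}.$$
We give $\mathcal B$ the supremum norm. By interpolation, convergence in $\mathcal B$ implies convergence in $C^2$.

### 3.1 CONTROL PROBLEM

Let $h\in\mathcal B$ and $s\|D^2h\|_\infty\le\frac12$. Then $u^h$ is a classical solution of the Bellman equation up to remaining time $s$, with Lipschitz gradient. By verification, every optimal control is given by the feedback $-Du^h$. Hence the optimal flow from $(T-s,m)$ is unique, and its restriction to a later interval is again the optimal flow.

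Moreover, $u^h_s$ determines $h$. For $\sigma>0$ this follows from the injectivity of $P_s$. For $\sigma=0$ we have $h(y)=\max_x\{u^h_s(x)-|x-y|^2/2s\}$, the maximum being attained at $x=y+sDh(y)$. Since adding a constant to $h$ adds the same constant to $u^h_s$, we obtain
$$Du^h_s=Du^k_s\quad\Longrightarrow\quad h-k\text{ is constant}.\tag{3.1}$$

Shift the time interval to $[0,s]$, and let $X\in\mathcal H$ be $\mathcal F_0$-measurable with $\mathcal L_X=m$. The cost is a strictly convex function of $\alpha$. As in [1, Section 3], the optimal control is therefore characterized by $\alpha_\theta=-\mathbb E[Dh(Y)\mid\mathcal F_\theta]$, where $Y$ is the terminal state. In other words,
$$Y+K_sDh(Y)=X+\sigma w_s.\tag{3.2}$$

### 3.2 THE RESPONSE MATRIX

For $\Gamma\in\mathcal S$ and $\lambda\in\mathbb R^2$ with $\|\Gamma-G\|\le1$ and $|\lambda|\le1$, we consider the *auxiliary game* with terminal cost $\Gamma(x,m)+\lambda\cdot f(x)$.

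**Proposition 3.1.** *There are $s_*\in(0,T]$ and $C_0$ such that, for $0<s\le s_*$, each auxiliary game has exactly one equilibrium from each $(T-s,m)$. In terms of this equilibrium, define*
$$h_\Gamma(s,m,\lambda)=\Gamma(\cdot,m_T)+\lambda\cdot f,\qquad Z_\Gamma(s,m,\lambda)=\langle f,m_T\rangle,\qquad a_\Gamma(s,m)=\langle f,m\rangle-Z_\Gamma(s,m,0).$$
*These quantities are continuous in $(m,\lambda,\Gamma)$, and they have the following properties.*

*(i) The map $m\mapsto h_\Gamma(s,m,\lambda)\in\mathcal B$ is $C_0$-Lipschitz. The map $m\mapsto a_\Gamma(s,m)$ is bounded by $C_0\sqrt s$ and is $C_0\sqrt s$-Lipschitz.*

*(ii) For each $(s,m_0)$ there is a $2\times2$ matrix $R(s,m_0)$ such that*
$$Z_\Gamma(s,m,\lambda)-Z_\Gamma(s,m,\lambda')=-R(s,m_0)(\lambda-\lambda')+o(|\lambda-\lambda'|)$$
*as $(m,\lambda,\lambda',\Gamma)\to(m_0,0,0,G)$.*

*(iii) As $(s,m)\to(0,m_*)$,*
$$s^{-1}R(s,m)\to M,\qquad s^{-2}\big(R_{12}(s,m)-R_{21}(s,m)\big)\to-\omega_*.$$

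Appendix B contains the proof. The second limit in (iii) is where non-potentiality enters.

## 4 TWO CONSTRUCTIONS

### 4.1 A COMMON INTERMEDIATE STATE

We first construct optimal flows for two different terminal functions which meet exactly.

**Proposition 4.1.** *There is a constant $C_1$ with the following property. For every $\epsilon\in(0,1)$ there are $a_0,\tau_0>0$ such that, for $0<\tau\le\tau_0$, there exist continuous maps*
$$\boldsymbol\mu,\boldsymbol\nu:\mathcal B\times\mathcal B\times\{a\in\mathbb R^2:|a|\le a_0\}\to\mathcal P$$
*satisfying:*

*(i) the optimal flow for $h$ from $(T-3\tau,\boldsymbol\nu(h,k,a))$ equals $\boldsymbol\mu(h,k,a)$ at time $T-2\tau$;*

*(ii) $\boldsymbol\mu(h,k,a)=\boldsymbol\mu(k,h,a)$ and $\langle f,\boldsymbol\mu(h,k,a)\rangle=z_*+a$;*

*(iii) all values of $\boldsymbol\mu$ and $\boldsymbol\nu$ are within distance $\epsilon$ of $m_*$;*

*(iv) $W_1\big(\boldsymbol\mu(h,k,a),\boldsymbol\mu(h',k',a')\big)\le\epsilon\big(\|h-h'\|_\infty+\|k-k'\|_\infty\big)+C_1|a-a'|$.*

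For $\sigma>0$, the density $\boldsymbol\mu$ is a trigonometric polynomial times the product of the two Cole–Hopf factors in (2.2). After division by either factor, the remaining one is smooth enough for the heat equation to be solved backward. The details are in Appendix C.

### 4.2 A MAP OF THE PLANE

The next lemma provides the potential. The matrices $R_2$ and $R_3$ will be the responses on the horizons $2\tau$ and $3\tau$.

**Lemma 4.2.** *Let $R_2,R_3$ be invertible $2\times2$ matrices. Assume that $R_3$ is not symmetric, and that the symmetric parts of $R_3^{-1}$ and $R_2^{-1}-R_3^{-1}$ are positive definite. Then there exist a function $\psi\in C^\infty(\mathbb R^2)$ with $D\psi$ and $D^2\psi$ bounded, disjoint closed discs $\Delta^\pm$ with centres $\zeta^\pm$ and radius $\frac12$, an invertible matrix $L$, and $c>0$, such that the maps $\Phi_j(\zeta)=\zeta+R_jD\psi(\zeta)$ satisfy*
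$$\Phi_2(\zeta)=L(\zeta-\zeta^\pm)\qquad\text{for }\zeta\in\Delta^\pm,\tag{4.1}$$
$$|\Phi_3(\zeta)-\Phi_3(\zeta')|\ge c|\zeta-\zeta'|\qquad\text{for }\zeta\in\Delta^+\cup\Delta^-,\ \zeta'\in\mathbb R^2.\tag{4.2}$$

This lemma is also proved in Appendix C.

## 5 MASTER EQUATION

### 5.1 CHARACTERIZATION OF POTENTIAL GAMES

**Theorem 5.1.** *Let $d\ge1$, $\sigma\ge0$, $T>0$ and $G\in\mathcal S$. Then $G$ is potential if and only if $G+G'$ has a decoupling field for every potential $G'\in\mathcal S$.*

*More precisely, suppose that $G$ is not potential. Then there are $\delta>0$ and potential costs $G_\rho\in\mathcal S$, for $0<\rho\le\delta$, such that:*

*(a) $\sup_m\|G_\rho(\cdot,m)\|_{C^k}=O(\rho)$ for every $k$;*

*(b) for every $\Gamma\in\mathcal S$ with $\|\Gamma-G\|\le\delta$, the cost $\Gamma+G_\rho$ has a forced crossing, and hence no decoupling field.*

### 5.2 CONSTRUCTION OF A FORCED CROSSING

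In view of Proposition 2.4, only the second assertion needs a proof. Let $G$ be non-potential, and keep the notation of Sections 3 and 4.

**Step 1. The meeting point.** By Proposition 3.1(iii), we can fix $\epsilon\in(0,1)$ with $2C_0\epsilon\le\frac14$ and with the following property. If $\tau$ is small enough and $\mu,\nu$ are within distance $\epsilon$ of $m_*$, then $R_2=R(2\tau,\mu)$ and $R_3=R(3\tau,\nu)$ satisfy the hypotheses of Lemma 4.2. Indeed, as $\tau\to0$ and $\mu,\nu\to m_*$,
$$3\tau R_3^{-1}\to M^{-1},\qquad6\tau\big(R_2^{-1}-R_3^{-1}\big)\to M^{-1},$$
and $R_3$ is eventually non-symmetric because $\omega_*\neq0$.

Apply Proposition 4.1 with this $\epsilon$. Fix $\tau$ small enough for the preceding property, and such that
$$\tau\le\tau_0,\qquad3\tau\le s_*,\qquad C_0\sqrt{2\tau}\le a_0,\qquad C_1C_0\sqrt{2\tau}\le\tfrac14.$$
For $|\lambda^\pm|\le1$ and $\|\Gamma-G\|\le1$, consider the map
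$$m\mapsto\boldsymbol\mu\big(h_\Gamma(2\tau,m,\lambda^+),\,h_\Gamma(2\tau,m,\lambda^-),\,a_\Gamma(2\tau,m)\big).$$
By Propositions 3.1(i) and 4.1(iv), it is a $\frac12$-contraction of $\mathcal P$. Let $\mu$ be its fixed point, and set
$$h^\pm=h_\Gamma(2\tau,\mu,\lambda^\pm),\qquad\nu^\pm=\boldsymbol\nu\big(h^\pm,h^\mp,a_\Gamma(2\tau,\mu)\big).$$
Then $\mu$, $h^\pm$ and $\nu^\pm$ depend continuously on $(\lambda^+,\lambda^-,\Gamma)$. By Proposition 4.1(i) and (ii),
$$\text{the optimal flow for }h^\pm\text{ from }(T-3\tau,\nu^\pm)\text{ equals }\mu\text{ at time }T-2\tau.\tag{5.1}$$
We also have $\langle f,\mu\rangle=z_*+a_\Gamma(2\tau,\mu)$, which means that
$$Z_\Gamma(2\tau,\mu,0)=z_*.\tag{5.2}$$

**Step 2. The perturbation.** For $(\lambda^+,\lambda^-,\Gamma)=(0,0,G)$, write $\mu_0$ for $\mu$, and $\nu_0$ for $\nu^+=\nu^-$. Apply Lemma 4.2 to $R_2=R(2\tau,\mu_0)$ and $R_3=R(3\tau,\nu_0)$, and define
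$$\xi_\rho(m)=\frac{\langle f,m\rangle-z_*}{\rho},\qquad G_\rho(x,m)=\rho\,D\psi(\xi_\rho(m))\cdot f(x).$$
This cost belongs to $\mathcal S$, has the potential $\rho^2\psi(\xi_\rho(m))$, and satisfies (a).

Assume $\rho\|D\psi\|_\infty\le1$ and $s\le s_*$. A flow is an equilibrium for $\Gamma+G_\rho$ exactly when it is the equilibrium of the auxiliary game with $\lambda=\rho D\psi(\xi_\rho(m_T))$. The equilibria from $(T-s,m)$ are therefore in bijection, through $\xi=\xi_\rho(m_T)$, with the solutions $\xi\in\mathbb R^2$ of
$$\rho\,\xi=Z_\Gamma\big(s,m,\rho D\psi(\xi)\big)-z_*.\tag{5.3}$$

Choose $\eta>0$ such that
$$\eta\,\|L^{-1}\|\,\|D\psi\|_\infty\le\tfrac14,\qquad\eta\,\|D^2\psi\|_\infty<c.$$
By Proposition 3.1(ii), there are open neighbourhoods $\mathcal O_2$ of $\mu_0$ and $\mathcal O_3$ of $\nu_0$, and $\delta_1\in(0,1]$, such that
$$\big|Z_\Gamma(j\tau,m,\lambda)-Z_\Gamma(j\tau,m,\lambda')+R_j(\lambda-\lambda')\big|\le\eta|\lambda-\lambda'|\tag{5.4}$$
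whenever $j\in\{2,3\}$, $m\in\mathcal O_j$, and $|\lambda|,|\lambda'|,\|\Gamma-G\|\le\delta_1$. By the continuity obtained in Step 1, we may decrease $\delta_1$ so that $\mu\in\mathcal O_2$ and $\nu^\pm\in\mathcal O_3$ whenever $|\lambda^\pm|,\|\Gamma-G\|\le\delta_1$.

Put $\delta=\delta_1/(1+\|D\psi\|_\infty)$. From now on, $0<\rho\le\delta$ and $\|\Gamma-G\|\le\delta$.

**Step 3. Two equilibria through one state.** Given $(\xi^+,\xi^-)\in\Delta^+\times\Delta^-$, take $\lambda^\pm=\rho D\psi(\xi^\pm)$ in Step 1, and set
$$e^\pm=\rho^{-1}\big(Z_\Gamma(2\tau,\mu,\lambda^\pm)-z_*\big)+R_2D\psi(\xi^\pm).$$
The vectors $e^\pm$ depend continuously on $(\xi^+,\xi^-)$. By (5.2) and (5.4), $|e^\pm|\le\eta\|D\psi\|_\infty$. Hence
$$(\xi^+,\xi^-)\mapsto\big(\zeta^++L^{-1}e^+,\ \zeta^-+L^{-1}e^-\big)$$
maps $\Delta^+\times\Delta^-$ into its interior, and has a fixed point by Brouwer's theorem.

At this point, (4.1) gives $\Phi_2(\xi^\pm)=e^\pm$. This says that both $\xi^+$ and $\xi^-$ solve (5.3) with $(s,m)=(2\tau,\mu)$. Thus the optimal flows for $h^+$ and $h^-$ from $(T-2\tau,\mu)$ are equilibria for $\Gamma+G_\rho$.

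By (5.1), the optimal flow for $h^\pm$ from $(T-3\tau,\nu^\pm)$ has the same terminal law as the one from $(T-2\tau,\mu)$. It is therefore an equilibrium too, and $\xi^\pm$ solves (5.3) with $(s,m)=(3\tau,\nu^\pm)$.

These two equilibria meet at $\mu$ at time $T-2\tau$. If $Du^{h^+}_{2\tau}=Du^{h^-}_{2\tau}$, then $h^+-h^-$ would be constant by (3.1). The two terminal laws would then coincide, contradicting $\xi^+\ne\xi^-$.

**Step 4. Uniqueness on the longer horizon.** Fix a sign, and let $\xi'\in\mathbb R^2$ be any solution of (5.3) with $(s,m)=(3\tau,\nu^\pm)$. Subtract the equations for $\xi^\pm$ and $\xi'$, and use (5.4) with $j=3$. Together with (4.2), this gives
$$c\,|\xi^\pm-\xi'|\le|\Phi_3(\xi^\pm)-\Phi_3(\xi')|\le\eta\,|D\psi(\xi^\pm)-D\psi(\xi')|\le\eta\,\|D^2\psi\|_\infty|\xi^\pm-\xi'|.$$
By the choice of $\eta$, we get $\xi'=\xi^\pm$. So there is exactly one equilibrium from each $(T-3\tau,\nu^\pm)$. We have obtained a forced crossing with $t_0=T-3\tau$ and $t_1=T-2\tau$. ∎

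### 5.3 CONSEQUENCES

**Example 5.2.** Let $G_1(x,m)=\int\sin(x_1-y_1)\,dm(y)$. Its kernel is antisymmetric, so $G_1$ is monotone in the sense of Lasry and Lions. It is not potential, since the second derivatives of a potential along measures of zero mass are symmetric. By Theorem 5.1, the sum of a monotone cost and a potential cost may have no decoupling field.

**Corollary 5.3.** *The costs without a decoupling field contain a nonempty open subset of $(\mathcal S,\|\cdot\|)$. Every $G\in\mathcal S$ is a limit of such costs, uniformly on $\mathbb T^d\times\mathcal P$ together with all derivatives in $x$.*

*Proof.* Apply Theorem 5.1 to $G$ if it is not potential, and otherwise to $G+\theta G_1$ with $\theta>0$ small. ∎

The approximation in the corollary does not include the derivative in $m$.

**Remark 5.4.** For $\sigma=0$, the states at which a crossing is forced fill an open subset of $\mathcal P$. In this case $\mu$ does not depend on $\lambda^\pm$, and every measure can be transported backward by the map in (C.1) below. Fix $\rho$ and $\Gamma$, and replace $\mu$ by a nearby measure. The vectors $e^\pm$ change by a uniformly small amount, and the transported measures remain in $\mathcal O_3$. Steps 3 and 4 then apply unchanged.

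**Remark 5.5.** For $\sigma>0$, the crossing states are necessarily smooth densities, so Theorem 5.1 does not exclude solutions that are defined only off an exceptional set. Also, Proposition 4.1 uses the absence of a running cost. We claim stability only with respect to the terminal cost.

## 6 RANDOMIZED EQUILIBRIA

One may try to recover a decoupling field by letting the population follow a public random signal, as in the weak equilibria of D. Lacker [14]. We now show that this does not give a general existence theorem either. In this section the state space is $\mathbb R^2$, and measures have finite second moments.

A *randomized equilibrium* consists of a filtration $(\mathcal G_s)$, independent of the initial state and of $w$, and a square integrable control $\alpha$ adapted to the filtration generated by all three. With $m_s$ the conditional law of $X_s$ given $\mathcal G_s$, we require $\alpha$ to be optimal, among such controls, for the random terminal function $G(\cdot,m_T)$. The value function $u(s,x)$ is the optimal expected cost from $(s,x)$, conditionally on $\mathcal G_s$.

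Let $v:\mathbb R\to\mathbb R$ be smooth and bounded, with $-1\le v'\le0$ and $v(z)=-z$ on $[-1,1]$. Writing $\bar m$ for the mean of $m$, define
$$G(x,m)=x\cdot g(\bar m),\qquad g(y)=\big(y_2+2v(y_1),\ v(y_1)\big).\tag{6.1}$$

**Theorem 6.1.** *Let $\sigma\ge0$ and $T=2$, and let $G$ be given by (6.1). For $c\in[-1,1]$, every randomized equilibrium starting at time $0$ from $\delta_{(-c,-c)}$ satisfies*
$$m_1=\mathcal N(0,\sigma^2I)\quad\text{a.s.},\qquad\mathbb E\,\partial_{x_2}u(1,x)=-c.$$
*Consequently, there is no function $U$ such that, from every initial measure, some randomized equilibrium satisfies $u(1,\cdot)=U(1,\cdot,m_1)$ almost surely.*

We prove this in Appendix D. Unlike Theorem 5.1, this statement comes with no claim of stability.

## A PROOFS FROM SECTION 2

### A.1 PROOF OF LEMMA 2.1

Suppose that (2.1) vanishes for all such trigonometric polynomials. By continuity, it vanishes for all $m\in\mathcal P$ and all smooth $f_1,f_2$. For signed measures $\pi_1,\pi_2$ of zero mass, put
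$$b_m(\pi_1,\pi_2)=\iint\frac{dG}{dm}(x,m)(y)\,d\pi_1(x)\,d\pi_2(y).$$
If $m$ is a smooth positive density, integration by parts in (2.1) shows that $b_m$ is symmetric on the functions $\pi_i=\operatorname{div}(mDf_i)$. Every smooth function of mean zero has this form. By mollification and continuity, $b_m$ is symmetric for all $m$ and all measures of zero mass.

Fix $m^0\in\mathcal P$, write $m^\theta=m^0+\theta(m-m^0)$, and set
$$\Psi(m)=\int_0^1\langle G(\cdot,m^\theta),m-m^0\rangle\,d\theta.$$
By the symmetry of $b$, its derivative in a direction $\pi=m'-m$ is
$$\int_0^1\big[\langle G(\cdot,m^\theta),\pi\rangle+\theta\,b_{m^\theta}(m-m^0,\pi)\big]d\theta=\int_0^1\frac d{d\theta}\big[\theta\langle G(\cdot,m^\theta),\pi\rangle\big]d\theta=\langle G(\cdot,m),\pi\rangle.$$
Hence $G$ is potential. ∎

### A.2 PROOF OF PROPOSITION 2.4

For $t<s$, let $c_{t,s}(m,m')$ be the infimum of $\frac12\mathbb E\int_t^s|\alpha|^2$ over controls from $(t,m)$ with $X_s\sim m'$. For $\sigma=0$ it equals $W_2^2(m,m')/(2(s-t))$. For $\sigma>0$ it is $\sigma^2$ times the value of the Schrödinger problem. We use the following standard facts [16, 20]: the infimum is attained when finite, it is convex and lower semicontinuous in $m'$, and
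$$c_{t,T}(m,m'')\le c_{t,s}(m,m')+c_{s,T}(m',m'').\tag{A.1}$$

For $t<T$, let $\mathcal K(t,m)$ be the set of minimizers of $c_{t,T}(m,\cdot)+\Psi$. It is nonempty and compact. Take $m'\in\mathcal K(t,m)$, and let $(m_s)$ be the flow of a control attaining $c_{t,T}(m,m')$. For any $m''$ and $\theta\in(0,1)$, convexity and minimality give
$$c_{t,T}(m,m'')-c_{t,T}(m,m')\ge-\theta^{-1}\big[\Psi(m'+\theta(m''-m'))-\Psi(m')\big].$$
As $\theta\to0$, the right side tends to $-\langle G(\cdot,m'),m''-m'\rangle$. So the control is optimal for $G(\cdot,m')$, and $(m_s)$ is an equilibrium.

For $t<s<T$, splitting the control at time $s$ and using (A.1) gives $c_{t,T}(m,m')=c_{t,s}(m,m_s)+c_{s,T}(m_s,m')$. Together with (A.1), this yields
$$m'\in\mathcal K(s,m_s)\subset\mathcal K(t,m).\tag{A.2}$$

Let $(\phi_n)$ be dense in $C(\mathbb T^d)$. Minimize $\langle\phi_1,\cdot\rangle$ over $\mathcal K(t,m)$, then $\langle\phi_2,\cdot\rangle$ over the resulting minimizers, and so on. The nested compact sets obtained in this way intersect in a single point $\Theta(t,m)$. Set also $\Theta(T,m)=m$.

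If $m'=\Theta(t,m)$, then (A.2) implies $\Theta(s,m_s)=m'$ for all $s\in[t,T]$. Therefore $U(t,\cdot,m)=u^h_{T-t}$, with $h=G(\cdot,\Theta(t,m))$, is a decoupling field. ∎

## B PROOFS FROM SECTION 3

### B.1 PROOF OF PROPOSITION 3.1

Choose $s_*\le\min(1,T)$ so that $s_*\|D^2h\|_\infty\le\frac12$ on $\mathcal B$, and $s_*C_d\|\Gamma+\lambda\cdot f\|\le\frac12$ for all admissible $\Gamma,\lambda$. By (3.2), the equilibria of the auxiliary game correspond to the solutions of
$$Y+K_sA_{\Gamma+\lambda\cdot f}(Y)=X+\sigma w_s.\tag{B.1}$$
This equation has exactly one solution, by the contraction principle. Solutions for two sets of data satisfy, for $p=1,2$,
$$\|Y-Y'\|_{L^p}\le2\|X-X'\|_{L^p}+C\big(|\lambda-\lambda'|+\|\Gamma-\Gamma'\|\big).\tag{B.2}$$

**(i)** Choose $X,X'$ with $\mathbb E|X-X'|=W_1(m,m')$. Then (B.2) gives the continuity statement and the Lipschitz bound for $h_\Gamma$.

Now take $\lambda=\lambda'=0$ and $\Gamma=\Gamma'$, and write $Y=X+V$, $Y'=X'+V'$. By (B.1) and (B.2),
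$$|V|\le\sigma|w_s|+Cs,\qquad\mathbb E|V-V'|\le Cs\,\mathbb E|X-X'|.$$
Since $a_\Gamma(s,m)=\mathbb E[f(X)-f(X+V)]$, we obtain $|a_\Gamma|\le C\sqrt s$. Moreover, $w_s$ is independent of $(X,X')$, so
$$|a_\Gamma(s,m)-a_\Gamma(s,m')|\le C\,\mathbb E\big[|X-X'|\,|V|\big]+C\,\mathbb E|V-V'|\le C\sqrt s\,W_1(m,m').$$

**(ii)** Let $Y,Y'$ solve (B.1) with the same $X$ and $\Gamma$, and with parameters $\lambda,\lambda'$. Put $Y^\theta=Y'+\theta(Y-Y')$ and
$$\bar B=\int_0^1B_{\Gamma+\lambda\cdot f}(Y^\theta)\,d\theta,\qquad\bar F_i=\int_0^1Df_i(Y^\theta)\,d\theta.$$
Subtracting the two equations gives
$$(I+K_s\bar B)(Y-Y')=-\sum_j(\lambda_j-\lambda_j')K_sDf_j(Y').$$
Hence the $i$-th component of $Z_\Gamma(s,m,\lambda)-Z_\Gamma(s,m,\lambda')$ equals
$$(\bar F_i,Y-Y')=-\sum_j\big(\bar F_i,(I+K_s\bar B)^{-1}K_sDf_j(Y')\big)(\lambda_j-\lambda'_j).\tag{B.3}$$

Consider a sequence of data converging to $(m_0,0,0,G)$. By Skorokhod's theorem, we can choose the initial states so that $X\to X_0$ in $\mathcal H$. By (B.2), both $Y$ and $Y'$ converge to the solution $Y_0$ for the limiting data. Therefore $\bar F_i\to Df_i(Y_0)$, and $\bar B\to B_G(Y_0)$ in the strong operator topology. Since $\|K_s\bar B\|\le\frac12$, the Neumann series also converge strongly. The coefficients in (B.3) thus tend to
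$$R_{ij}(s,m_0)=\big(Df_i(Y_0),(I+K_sB_G(Y_0))^{-1}K_sDf_j(Y_0)\big).\tag{B.4}$$
This matrix does not depend on the choice of $X_0$, because it equals $-D_\lambda Z_G(s,m_0,0)$.

**(iii)** Consider a sequence $(s,m)\to(0,m_*)$, with initial states $X\to X_*$ in $\mathcal H$. The solutions $Y$ for $\lambda=0$, $\Gamma=G$ converge to $X_*$. Put $F_i=Df_i(Y)$ and $B=B_G(Y)$.

The operator $s^{-1}K_s$ is a contraction which fixes $\mathcal F_0$-measurable variables. Hence $s^{-1}K_sF_i\to Df_i(X_*)$. Expanding (B.4), we find
$$R_{ij}(s,m)=(F_i,K_sF_j)-(K_sF_i,BK_sF_j)+O(s^3).$$
This gives the first limit. The first term on the right is exactly symmetric in $i,j$, so
$$s^{-2}(R_{12}-R_{21})\to-\big(Df_1(X_*),B_G(X_*)Df_2(X_*)\big)+\big(Df_2(X_*),B_G(X_*)Df_1(X_*)\big).$$
In (2.4), the contributions of $D_x^2G$ cancel. What remains is $-\omega_*$. ∎

## C PROOFS FROM SECTION 4

### C.1 PROOF OF PROPOSITION 4.1

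Choose real trigonometric polynomials $g_1,g_2$ with $\int g_j\,dx=0$ and $\int f_ig_j\,dx=\delta_{ij}$. Put $m_a=m_*+a_1g_1+a_2g_2$, so that $\langle f,m_a\rangle=z_*+a$. Fix $a_0\le1$ so small that $m_a\ge\frac12\min m_*$ and $W_1(m_a,m_*)\le\epsilon/2$ for $|a|\le a_0$. We always take $3\tau_0\le s_*$.

**The case $\sigma=0$.** For $s\le3\tau$, the map $\Lambda^h_s(y)=y+sDh(y)$ is a diffeomorphism of $\mathbb T^d$. The optimal path ending at $y$ is at $\Lambda^h_s(y)$ at time $T-s$. Set
$$\boldsymbol\mu=m_a,\qquad\boldsymbol\nu=\big(\Lambda^h_{3\tau}\circ(\Lambda^h_{2\tau})^{-1}\big)_\#\,m_a.\tag{C.1}$$
These maps are continuous, and (i), (ii) and (iv) are immediate. Property (iii) holds for small $\tau_0$, since $W_1(\boldsymbol\mu,\boldsymbol\nu)\le\tau\|Dh\|_\infty$.

**The case $\sigma>0$.** Write $\varphi^h_s=P_se^{-h/\sigma^2}$. By (2.2), the optimal process is the Doob transform of $\sigma w$ by $\varphi^h$. It carries a density $\nu$ at time $T-3\tau$ to the density
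$$\varphi^h_{2\tau}\,P_\tau\big(\nu/\varphi^h_{3\tau}\big)\tag{C.2}$$
at time $T-2\tau$.

*Definition of $\boldsymbol\mu$.* Let $q=\varphi^h_{2\tau}\varphi^k_{2\tau}$. Uniformly in $h,k\in\mathcal B$ and in $\tau$, the function $q$ is bounded in $C^r$ and bounded below by a positive constant. It also satisfies
$$\|q-q'\|_\infty\le C\big(\|h-h'\|_\infty+\|k-k'\|_\infty\big).$$

Let $E_N$ be the space of real trigonometric polynomials with frequencies $|n|\le N$, and let $\Pi_N$ be the orthogonal projection of $L^2(\mathbb T^d)$ onto $E_N$. Take $N$ large enough that $E_N$ contains $m_*$, the $f_i$ and the $g_i$. In what follows, $C$ is independent of $N$, $\tau$ and $\epsilon$.

The operator $\theta\mapsto\Pi_N(q\theta)$ is coercive on $E_N$, with constant $\min q$. Hence there is a unique $\theta\in E_N$ such that
$$\Pi_N(q\theta)=m_a.$$
Define $\boldsymbol\mu=q\theta$. It has the same integrals as $m_a$ against $1,f_1,f_2$, and it is symmetric in $(h,k)$. This proves (ii).

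Let $p=m_a/q$, which is bounded in $C^r$. We have $\Pi_N(q(\theta-\Pi_Np))=\Pi_N(q(p-\Pi_Np))$, so
$$\|\theta-\Pi_Np\|_2\le C\|p-\Pi_Np\|_2\le CN^{-r}.$$
Applying the Cauchy–Schwarz inequality to the Fourier series of $\theta-\Pi_Np$ and of $p-\Pi_Np$, we obtain
$$\|\boldsymbol\mu-m_a\|_\infty\le C\|\theta-p\|_\infty\le CN^{d/2-r}.$$
For large $N$, therefore, $\boldsymbol\mu$ is a probability density bounded below by $\frac14\min m_*$, and $W_1(\boldsymbol\mu,m_*)\le3\epsilon/4$.

For two sets of data, we have $\Pi_N(q(\theta-\theta'))=m_a-m_{a'}-\Pi_N((q-q')\theta')$. It follows that
$$\|\theta-\theta'\|_2+\|\boldsymbol\mu-\boldsymbol\mu'\|_2\le C\big(|a-a'|+\|q-q'\|_\infty\big).$$
If $\phi$ is $1$-Lipschitz with mean zero, then $\|\phi-\Pi_N\phi\|_2\le C/N$. Consequently,
$$\langle\phi,\boldsymbol\mu-\boldsymbol\mu'\rangle=\langle\phi,m_a-m_{a'}\rangle+\langle\phi-\Pi_N\phi,\boldsymbol\mu-\boldsymbol\mu'\rangle\le C|a-a'|+\frac CN\|q-q'\|_\infty.$$
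This gives (iv) for large $N$. We now fix $N$, independently of $\tau$.

*Definition of $\boldsymbol\nu$.* Let $\hat\theta_n$ and $\hat\varphi_j$ be the Fourier coefficients of $\theta$ and of $\varphi^k_0$. Put
$$\gamma(x)=\sum_{|n|\le N}\ \sum_{j\in\mathbb Z^d}\hat\theta_n\hat\varphi_j\exp\Big(\frac{\sigma^2\tau}2\big(|n+j|^2-2|j|^2\big)\Big)e^{i(n+j)\cdot x}.$$
Here $|n+j|^2-2|j|^2\le2N^2$, $|\hat\theta_n|\le C$, and $|\hat\varphi_j|\le C(1+|j|)^{-r}$ with $r>d$. The series is thus dominated by a summable sequence that does not depend on $(h,k,a,\tau)$.

It follows that $\gamma$ is a real continuous function, which depends continuously on $(h,k,a)$. It also follows that $\gamma-\theta\varphi^k_0\to0$ uniformly in $(x,h,k,a)$ as $\tau\to0$. Applying $P_\tau$ term by term, we find
$$P_\tau\gamma=\theta\,\varphi^k_{2\tau}.$$

Define $\boldsymbol\nu=\varphi^h_{3\tau}\gamma$. Then $\|\boldsymbol\nu-\boldsymbol\mu\|_\infty\to0$ as $\tau\to0$, uniformly in $(h,k,a)$. Moreover,
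$$\int\boldsymbol\nu\,dx=\int\varphi^h_{2\tau}P_\tau\gamma\,dx=\int\boldsymbol\mu\,dx=1.$$
For small $\tau_0$, the function $\boldsymbol\nu$ is therefore a positive probability density, and (iii) holds. Finally, (C.2) sends $\boldsymbol\nu$ to $\varphi^h_{2\tau}\varphi^k_{2\tau}\theta=\boldsymbol\mu$, which is (i). ∎

### C.2 PROOF OF LEMMA 4.2

Write $R_3^{-1}=S+\omega J$, where $S$ is symmetric positive definite, $\omega\neq0$, and $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. For $b\in[0,1]$, let
$$Q=bI+\omega J+R_2^{-1}-R_3^{-1},\qquad\kappa=\frac{\det Q}{Q_{22}}.$$
The symmetric part of $Q$ is positive definite, uniformly in $b$. Hence $\kappa$ is positive and bounded for $b\in[0,1]$.

Fix a smooth function $\beta:\mathbb R\to[-1,1]$ with $\beta(z)=\pm1$ for $\pm z\ge\frac12$. Then fix $b\in(0,1]$ so small that
$$S-bI\ \text{ is positive definite},\qquad b\,\kappa\,\|\beta'\|_\infty\le\omega^2/2.$$
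Let $e_1=(1,0)$ and $\zeta^\pm=\pm\kappa Q^{-1}e_1$. The first coordinate of $\zeta^\pm$ is $\pm1$. Thus the discs $\Delta^\pm$ are disjoint, and $\beta(\zeta_1)=\pm1$ on $\Delta^\pm$.

Let $\mathcal D$ be the closed disc with centre $0$ and radius $|\zeta^+|+1+4\kappa/b$. Define
$$p(\zeta)=\chi\big(\tfrac12\zeta\cdot(S-bI)\zeta\big),$$
where $\chi$ is smooth, concave, nondecreasing and eventually constant, and $\chi(z)=z$ on an interval large enough that $Dp(\zeta)=(S-bI)\zeta$ on $\mathcal D$. Then $Dp$ has compact support, and $D^2p\le S-bI$ everywhere. Set
$$\psi(\zeta)=-p(\zeta)-\kappa\int_0^{\zeta_1}\beta(z)\,dz.$$
Its first and second derivatives are bounded. On $\mathcal D$ we have
$$R_3^{-1}\Phi_3(\zeta)=(bI+\omega J)\zeta-\kappa\beta(\zeta_1)e_1,\qquad R_2^{-1}\Phi_2(\zeta)=Q\zeta-\kappa\beta(\zeta_1)e_1.\tag{C.3}$$
The second identity gives (4.1) with $L=R_2Q$.

To prove (4.2), let $\zeta\in\Delta^+\cup\Delta^-$. Suppose first that $|\zeta-\zeta'|\le4\kappa/b$. Then both points lie in $\mathcal D$, and (C.3) gives
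$$R_3^{-1}\big(\Phi_3(\zeta)-\Phi_3(\zeta')\big)=\begin{pmatrix}b-\ell&\omega\\-\omega&b\end{pmatrix}(\zeta-\zeta')\qquad\text{for some }|\ell|\le\kappa\|\beta'\|_\infty.$$
This matrix has bounded entries, and its determinant is at least $\omega^2/2$. Its inverse is therefore uniformly bounded.

Suppose next that $|\zeta-\zeta'|>4\kappa/b$. The map $\zeta\mapsto(S+\omega J)\zeta-Dp(\zeta)$ is strongly monotone with constant $b$, and it differs from $R_3^{-1}\Phi_3$ by at most $\kappa$. Hence
$$\big|R_3^{-1}\big(\Phi_3(\zeta)-\Phi_3(\zeta')\big)\big|\ge b|\zeta-\zeta'|-2\kappa\ge\tfrac b2|\zeta-\zeta'|.$$
The two cases together give (4.2). ∎

## D PROOFS FROM SECTION 6

### D.1 PROOF OF THEOREM 6.1

Let $y(s)=\bar m_s$ and $p_s=\mathbb E[g(y(2))\mid\mathcal G_s]$. Up to a term that does not depend on the control, a player's cost is $\mathbb E\int_0^2\big(\frac12|\alpha_s|^2+\alpha_s\cdot p_s\big)ds$. Hence
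$$\alpha=-p,\qquad Du(s,\cdot)=p_s,\qquad\dot y=-p,\qquad m_s=\mathcal N\big(y(s),\sigma^2sI\big).$$

Let $V_s=\mathbb E[v(y_1(2))\mid\mathcal G_s]$, the second component of $p_s$. Since $\dot y_2=-V$ and $V$ is a martingale, $\mathbb E[y_2(2)\mid\mathcal G_s]=y_2(s)-(2-s)V_s$. By (6.1), it follows that $\dot y_1=-y_2-sV_s$. The process $z_s=y_1(s)-(2-s)y_2(s)$ therefore satisfies
$$\dot z_s=2(1-s)V_s,\qquad z_0=c,\qquad z_2=y_1(2).$$

Put $H_s=z_s-c(1-s)^2$ and $\hat V_s=V_s+c$. Then $H_0=0$ and $\dot H_s=2(1-s)\hat V_s$. Since $\hat V$ is a bounded martingale,
$$\mathbb E[H_2\hat V_2]=\int_0^22(1-s)\,\mathbb E\hat V_s^2\,ds.$$
On the other hand, $\hat V_2=v(c+H_2)-v(c)$ and $-1\le v'\le0$, so $H_2\hat V_2\le-\hat V_2^2$. Therefore
$$\int_0^12(1-s)\,\mathbb E\hat V_s^2\,ds\le\int_1^22(s-1)\,\mathbb E\hat V_s^2\,ds-\mathbb E\hat V_2^2\le0,$$
where the last inequality uses $\mathbb E\hat V_s^2\le\mathbb E\hat V_2^2$.

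Thus $V_s=-c$ almost surely for almost every $s<1$. This gives $y_2(1)=0$ and $z_1=0$, hence $y(1)=0$ and $m_1=\mathcal N(0,\sigma^2I)$. By the martingale property, $\mathbb EV_1=-c$.

If a function $U$ as in the statement existed, then $\partial_{x_2}U(1,x,\mathcal N(0,\sigma^2I))$ would equal $-c$ for every $c\in[-1,1]$, which is impossible. ∎
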